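\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\hol}{\mathcal O}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}
\newcommand{\sL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title[Elliptic threefolds in characteristic $p\ge5$]{Elliptic threefolds in characteristic $p\geq 5$: the effective Iitaka fibration theorem}
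\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the effective Iitaka fibration conjecture for threefolds of Kodaira dimension $2$ in characteristic $p\ge5$, with a constant independent of $p$: there is an integer $n_0$ such that $|nK_X|$ defines the Iitaka fibration for every such threefold and every $n\ge n_0$.

Wild fibres give the base surface a boundary with coefficients larger than $1$, to which the known boundedness theorems do not apply. We show that their contribution is a convex function with controlled denominators on the valuations of the base, and we use this in place of log canonicity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper proves the following statement.

\medskip
{\bf Main Theorem.} {\em There is an absolute constant $n_0$ with the following property. Let $X$ be a smooth projective threefold of Kodaira dimension $2$ over an algebraically closed field of characteristic $p\ge5$. Then, for every $n\geq n_0$:
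\begin{enumerate}
\item $|nK_X|$ defines the Iitaka fibration of $X$;
\item $P_n(X)\ge3$, and $P_n(X)\ge\binom{\lfloor n/n_0\rfloor+1}{2}$.
\end{enumerate}}
\medskip

Statement (1) means that the ratios of $n$-canonical forms generate the whole function field of the base, so that no inseparable map is left over.

For surfaces of Kodaira dimension $1$, Catanese and Li \cite{CL} showed in every characteristic that $P_{12}\ge2$ and that $P_n\ge2$ for $n\ge14$. The second bound is due to Katsura and Ueno \cite{KU} in the elliptic case. Catanese and Li asked whether, in each dimension, a single plurigenus tells whether the Kodaira dimension is negative, zero or positive. This would follow from the effective Iitaka fibration conjecture of Hacon and McKernan \cite{HM}.

In characteristic zero the conjecture was proved for threefolds of Kodaira dimension $2$ by Viehweg and Zhang \cite{VZ} and by Ringler \cite{Ri}. After the work of Fujino and Mori \cite{FM} and of Birkar and Zhang \cite{BZ}, proofs in all dimensions have appeared in the preprints \cite{OAI} and \cite{HLS}. In positive characteristic, L.~Zhang \cite{Zh} obtained effective results for certain threefolds of general type, and canonical bundle formulae for genus one fibrations are studied in \cite{CWZ}. We know of no earlier uniform bound for threefolds of Kodaira dimension $2$, even for a fixed $p$.

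Over $\mathbb C$, the canonical ring of $X$ is, up to truncation, that of a klt surface pair $(S,\Delta)$ whose coefficients satisfy the descending chain condition (DCC). In characteristic $p$ we still obtain a divisor $\Delta$ with DCC coefficients (Theorem \ref{cbf}), but wild fibres can make them arbitrarily large. For such boundaries effective birationality is false. For instance, on $\PP(2a-1,2a,2a+1)$ there is an effective integral divisor $\Delta$ with $K+\Delta\sim\hol(1)$, and the volume tends to $0$ as $a\to\infty$. So one has to understand how the wild part of $\Delta$ changes when $S$ is blown up.

In Section 2 we study wild fibres over an imperfect residue field. In Section 3 we show that inequalities involving the wild part need only be tested on valuations of bounded complexity. The rest of the proof follows the plan of Tsuji, Hacon--McKernan and Takayama (see \cite{HM}) in passing to a birationally bounded family, and it ends with a Diophantine approximation. Only the base is placed in a bounded family, since we have no bound for the degree of a multisection of $X$.

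The constant $n_0$ comes from a compactness argument and is not explicit. We do not treat the other Kodaira dimensions, and we leave the following open.

\begin{question}
Does the Main Theorem hold in characteristics $2$ and $3$? For $p\geq5$, is the least possible $n_0$ the same as over $\mathbb C$?
\end{question}

\section{The canonical bundle formula}

The ground field $k$ is algebraically closed of characteristic $p\ge5$. The Main Theorem is unaffected by extending $k$, so we take $k$ uncountable. We use resolution of singularities for threefolds \cite{CP} freely.

Let $\KK\subset k(X)$ be the field of ratios of pluricanonical forms of equal degree. It is algebraically closed in $k(X)$ and has transcendence degree $2$. Let $\Gamma$ be the regular projective curve over $\KK$ with function field $k(X)$. Since $\kappa(X)=2$, it has genus one. It is smooth because $p\ge5$ \cite[Corollary 1.8]{PW}. Thus $\Gamma$ is a torsor under its Jacobian $J$, with class $\alpha\in H^1(\KK,J)$. Let $j\in\KK$ be the $j$-invariant of $J$.

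A {\bf model} is a smooth projective surface with function field $\KK$. We identify a curve $E$ on a model with the valuation $\ord_E$. A prime divisor $T$ on a smooth projective threefold birational to $X$ lies {\bf over $E$} if $\ord_T|_\KK=e_T\ord_E$ with $e_T>0$.

Choose a nonzero rational $2$-form $\beta$ of $\KK$ and a nonzero regular differential $\omega$ on $\Gamma$, which we also view as a differential on $J$. Its discriminant $\disc(\omega)\in\KK^*$ satisfies $\disc(g\omega)=g^{-12}\disc(\omega)$. So for $T$ over $E$ the number
$$a_T:=\ord_T(\beta\wedge\omega)-e_T\ord_E\beta+\tfrac1{12}e_T\ord_E\disc(\omega)\ \in\tfrac1{12}\ZZ$$
does not depend on the choices. Put
$$\Delta_E:=\inf_T\frac{a_T}{e_T},\qquad \Lambda_E:=\inf_T\frac{a_T+1}{e_T},\qquad M_E:=\tfrac1{12}\max(0,-\ord_Ej),$$
and define the {\bf wild part} by
$$W_E:=\Lambda_E-1-M_E .$$
These definitions make sense for any torsor under an elliptic curve over the function field of a surface, and we write $W_E(\alpha)$ when the class matters. On each model the numbers $\Delta_E,M_E,W_E$ are the coefficients of $\QQ$-divisors $\Delta,M,W$.

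\begin{lemma}\label{attain}
Both infima are attained by components of the closed fibre of any regular proper model of $\Gamma$ over $\hol_E$ whose reduced fibre has normal crossings. For $\Delta_E$ any regular proper model will do. There is an integer $e\ge1$ such that
$$12e\Delta_E\in\ZZ,\qquad 0<\Lambda_E-\Delta_E\le 1/e .$$
\end{lemma}
\begin{proof}
A regular pluricanonical form on a regular model stays regular on all higher models. The same holds for logarithmic forms on a normal crossing model. This proves the first two claims. For the last, take $e=e_T$ with $T$ attaining $\Delta_E$.
\end{proof}

\begin{lemma}\label{tame}
Let $\KK'/\KK$ be a Galois extension of degree prime to $p$, and let $E'$ lie above $E$ with ramification index $r$. Then $W_{E'}=rW_E$. A divisor $T'$ over $E'$ attains $\Lambda_{E'}$ if and only if the divisor $T$ below it attains $\Lambda_E$.
\end{lemma}
\begin{proof}
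In a tame extension, the quantity $1+\ord$ of a form of top degree is multiplied by the ramification index. Hence $(a_{T'}+1)/e_{T'}-1=r\big((a_T+1)/e_T-1\big)$. Every $T$ over $E$ lies below some $T'$ over $E'$, and $M_{E'}=rM_E$.
\end{proof}

On a model $S$ put
$$D:=\dv\beta+\Delta-\tfrac1{12}\dv\disc(\omega)\ \sim_\QQ\ K_S+\Delta .$$
Call $S$ {\bf high} if it contains every curve over which some prime divisor of $X$ lies. Any model becomes high after finitely many blow-ups.

\begin{lemma}\label{high}
If $S$ is high, then $H^0(X,nK_X)=H^0(S,\lfloor nD\rfloor)\cdot(\beta\wedge\omega)^n$ for all $n\geq1$. The divisor $D$ is big. If $D=P+N$ is its Zariski decomposition, then the positive part on any higher model is the pull-back of $P$.
\end{lemma}
\begin{proof}
The $n$-canonical forms regular on $\Gamma$ are the $g(\beta\wedge\omega)^n$ with $g\in\KK$. Such a form is regular at all $T$ over $E$ if and only if $\ord_Eg+nD_E\ge0$. This gives the first two claims.

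Let $\rho:S'\to S$ be a higher model, with positive part $P'$. Then $P'\le\rho^*\rho_*P'\le\rho^*P$, and $P'^2=P^2$ by the first claim. So $P'=\rho^*P$ by the Hodge index theorem.
\end{proof}

The next statement takes the place of the formula of Bombieri and Mumford \cite{BM}. It is proved at the end of Section 2. We write $K_E$ for the fraction field of the completed strict henselization of $\hol_E$.

\begin{theorem}[Canonical bundle formula]\label{cbf}\
\begin{itemize}
\item[(i)] $W_E\ge0$ and $\Delta_E\ge M_E+W_E$.
\item[(ii)] All the $\Delta_E$ belong to one DCC set, independent of $X$, $k$ and $p$.
\item[(iii)] $\Delta_E=0$ if and only if $J$ has good reduction at $E$ and $\alpha$ is trivial over $K_E$. In particular, $D$ has integer coefficients outside $\Supp\Delta$.
\end{itemize}
\end{theorem}

\section{Wild fibres over a curve of the base}

Choose $l>0$ with $l\alpha=0$, and a finite map $\pi:\Gamma\to J$ with $\pi(x+y)=\pi(x)+ly$ for $y\in J$. If $J$ is semistable at $E$, we call a divisor over $E$ {\bf distinguished} if it lies, via $\pi$, above the identity component of the N\'eron fibre of $J$.

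\begin{theorem}\label{local}
Assume that $J$ is semistable at $E$, and put $w=W_E(\alpha)$.
\begin{itemize}
\item[(i)] $w\ge0$.
\item[(ii)] If $p^n\ge2w+3$, then $W_E(p^{2n-1}\alpha)=0$.
\item[(iii)] If $W_E(p^n\alpha)=0$, then $w\in p^{-2n}\ZZ$. If $W_E(p\alpha)=0$, then $w\in(1-\frac1p)\ZZ$.
\item[(iv)] Every distinguished divisor attains $\Lambda_E$.
\end{itemize}
\end{theorem}

By Lemma \ref{attain} we may compute over $K:=K_E$. Its ring of integers is $R=\kappa[[t]]$, where $\kappa$ is separably closed but not perfect. We take $\omega$ to be a N\'eron differential.

\subsection*{Good reduction}
Assume that $J$ extends to an elliptic scheme $\sJ$ over $R$. Let $\sX$ be the normalization of $\sJ$ in $\Gamma$, and let $T$ be its reduced closed fibre.

The action of $J$ extends to an action of $\sJ$ on $\sX$, and all orbits of $\sJ(R)$ on closed points are infinite. The non-regular loci of $\sX$ and $T$ are finite and invariant, hence empty. By adjunction $T$ is a regular curve of genus one over the field $\kappa':=H^0(\hol_T)$. As $p\ge5$, it is an elliptic curve over $\kappa'$. Write
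$$\dv t=mT,\qquad f=[\kappa':\kappa],\qquad \dv\omega=\delta T,\qquad\tau=\lfloor\delta/m\rfloor,$$
where $\omega$ is viewed as a rational section of $\omega_{\sX/R}$. Then
$$\Delta_E=\delta/m,\qquad w=(\delta+1)/m-1,\qquad \tau<w+1 .$$
Every closed point of $\Gamma_K$ has degree divisible by $mf$, and a $\kappa'$-point of $T$ lifts to a point of degree $mf$. So $mf$ is the index of $\Gamma_K$. It is a multiple of the order of $\alpha_K$ and divides the square of that order.

For perfect residue fields the next lemma goes back to Raynaud; see \cite[Theorem 3.1]{LLR}.

\begin{lemma}\label{torsion}
The torsion submodule of $H^1(\hol_\sX)$ has length $\tau$. In particular $\tau\geq0$ and $f\le\tau+1$.
\end{lemma}
\begin{proof}
Choose a point $x_0$ of $\Gamma$ over an extension of $K$ of some degree $d$, with ring of integers $R'$. The map $y\mapsto x_0+y$ extends to a finite morphism $a:\sJ_{R'}\to\sX$. It gives a $\sJ(R)$-equivariant exact sequence
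$$0\to\hol_\sX\otimes_RR'\to a_*\hol\to\mathcal Q\to0$$
with $\mathcal Q$ supported on $T$.

Filter $\mathcal Q$ by the powers of the ideal of $T$. The graded pieces are equivariant, hence locally free on $T$. Their determinants are invariant under infinitely many translations, hence have degree $0$. So $H^0(\mathcal Q)$ and $H^1(\mathcal Q)$ have the same length. They are the kernel and the cokernel of
$$H^1(\hol_\sX)\otimes R'\to H^1(\hol_\sJ)\otimes R'.$$
We have $H^0(\omega_{\sX/R})=t^{-\tau}R\omega$, so by duality the image of $H^1(\hol_\sX)$ is $t^\tau H^1(\hol_\sJ)$. The cokernel therefore has length $d\tau$, while the kernel consists of $d$ copies of the torsion submodule. Finally, $f=h^1(\hol_T)\le h^1(\hol_{mT})\le1+\tau$.
\end{proof}

The idea of studying $\hol_\sX(T)$ on the thickenings of $T$ is also Raynaud's; see \cite{BT}.

\begin{lemma}\label{order}
Assume that $\hol_T(T)$ is trivial. Then $w\ge0$, with equality if and only if $mf=1$. If $p^n\ge2w+3$, then $mf$ divides $p^{2n-1}$.
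\end{lemma}
\begin{proof}
We claim that $m\mid p^n$ whenever $p^n\ge2\tau+1$. The lemma follows from this. Indeed, if $\tau\ge1$, then $w>0$ and $\sX$ is not smooth. If $\tau=0$, then $m=f=1$ and $w=0$. For the last assertion, note that $f$ is a power of $p$ with $f\le\tau+1<2w+3$.

Let $\sX_i$ be the subscheme $t^i=0$ and let $\sJ_i=\ker(\sJ(R)\to\sJ(R/t^i))$. Let $U$ and $U_i$ be the subgroups of $\Pic\sX$ of line bundles trivial on $T$ and on $\sX_i$ respectively. Restriction to $\Gamma$ gives a map $q:U\to\sJ(R)$. Its kernel is finite, generated by $\hol_\sX(T)$. Since $q(\sL)$ is the class of $a^*\sL$, we have $q(U)\subset\sJ_1$ and $q(U_i)\subset\sJ_i$.

A cocycle $h$ for $H^1(\hol_\sX)$ gives a line bundle on $\sX_{2i}$ with cocycle $1+t^ih$, and this bundle lifts to $\sX$. The image of $H^1(\hol_\sX)$ is $t^\tau H^1(\hol_\sJ)$. So for $i>\tau$, every element of $\sJ_{i+\tau}$ is congruent modulo $\sJ_{2i}\subset\sJ_{i+\tau+1}$ to an element of $q(U_i)$. Put $c=\tau+1$. Successive approximation and the existence theorem give $q(U_c)\supset\sJ_{2\tau+1}$.

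In characteristic $p$ we have $p^n\sJ_1\subset\sJ_{p^n}\subset\sJ_{2\tau+1}$. Hence $p^n(U/U_c)$ is finite. But $U/U_c=\ker(\Pic\sX_c\to\Pic T)$ is the group of $\kappa$-points of a smooth connected algebraic group \cite[9.2, Proposition 5]{BLR}, and these points are dense. Therefore $p^nU\subset U_c$, and $\sL:=\hol_\sX(p^nT)$ is trivial on $\sX_c$.

Thus $H^1(\sL)/t^c\cong H^1(\hol_\sX)/t^c$ has length $c+\tau$. Since $H^1(\sL)$ has rank one and $\tau<c$, its torsion is killed by $t^\tau$. Let $s$ trivialize $\sL$ on $\sX_c$. The obstruction to lifting $s|_{\sX_1}$ to $\sX$ is $t^{c-1}$ times the obstruction to lifting $s$, and the latter is a torsion class. So $s|_{\sX_1}$ lifts, $\sL$ is trivial, and $m\mid p^n$.
\end{proof}

\begin{lemma}\label{pminus}
Assume that $\sJ_\kappa$ is supersingular and $p\alpha_K=0$, and take $l=p$ over $K$. Then $m\in\{1,p\}$ and $p-1$ divides $\delta$.
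\end{lemma}
\begin{proof}
We have $mf\mid p^2$. Suppose $m=p^2$. Then $T$ is smooth over $\kappa$, so $\sX$ stays regular over $\bar\kappa[[t]]$, and the index there is still $p^2$. This is impossible: the Brauer group of $\bar\kappa((t))$ vanishes, so over this field the index equals the order of $\alpha$.

Factor $[p]$ into two isogenies of degree $p$, and factor $\pi$ accordingly. Let $\Gamma_1\to\Gamma_2$ be one of the two steps. It is a torsor under the kernel $G$ of the isogeny. Here $G_\kappa\cong\alpha_p$ and $\hol(G)=R[u]/(g)$, with $g(0)=0$ and $g\equiv u^p \bmod t$. Let $B_2\subset B_1$ be the valuation rings induced by $T$. The quotient $\lambda$ of the two N\'eron differentials is a rational section of the dualizing module $\Hom_{B_2}(B_1,B_2)$. As $\delta$ is an integral combination of the orders of these two sections, it suffices to show that $p-1$ divides $\ord\lambda$.

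The coaction $\rho$ embeds $C_0:=B_1\otimes_{B_2}B_1$ in $C:=B_1\otimes_R\hol(G)$, with a quotient of finite length. By translation invariance, $1\otimes\lambda$ comes from a generator of $\omega_{G/R}$, so it generates $\Hom_{B_1}(C,B_1)$ over $C$. Comparing lengths over $B_1$ in $C_0\lambda\subset C\lambda\subset\Hom_{B_1}(C_0,B_1)$ gives
$$p\cdot\ord\lambda=2\operatorname{length}(C/C_0).$$

The extension has prime degree, so $B_1=B_2[y]$ for some $y$. Write $\rho(y)-y=cz$, where $z=\sum_{i=1}^{p-1}z_iu^i$ and some $z_i$ is a unit. Let $\partial\in\hol(G)^\vee$ be the coefficient of $u$. Since $G_\kappa\cong\alpha_p$, the element $\partial$ generates the algebra $\hol(G)^\vee$, hence also its augmentation ideal. So all the $cz_i$ lie in $\partial(B_1)$. On the other hand, expanding $\rho(h(y))=h(y+cz)$ for polynomials $h$ over $B_2$ shows that $\partial(B_1)\subset(cz_1,ct)$. Therefore $z_1$ is a unit.

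It follows that $C=B_1[z]$ and $C_0=B_1[cz]$. The length above is then $\binom p2\ord c$, and $\ord\lambda=(p-1)\ord c$.
\end{proof}

\subsection*{Proof of Theorem \ref{local}}
The prime-to-$p$ part of $\alpha_K$ splits over an extension of degree prime to $p$, that is, over some $K(t^{1/r})$. By Lemma \ref{tame}, $W_E(\alpha)$ depends only on the $p$-primary part of $\alpha$, and (iv) may be checked after this extension. So we assume that $\alpha_K$ has $p$-power order. For good reduction (iv) is already proved, since $T$ is the only distinguished divisor.

\smallskip
{\bf Supersingular reduction.} Here $m$ is a power of $p$ and $T$ is supersingular, so $\hol_T(T)$ is trivial. Lemma \ref{order} gives (i) and (ii). It also shows that $W_E(p^n\alpha)=0$ forces $p^n\alpha_K=0$, hence $m\mid p^{2n}$. Together with Lemma \ref{pminus} and the formula $w=(\delta+1-m)/m$, this gives (iii).

\smallskip
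{\bf Ordinary and multiplicative reduction} (compare \cite{KU}). Let $\mathrm{sp}$ be the reduction map $J(\bar K)\to\sJ(\bar\kappa)$ in the ordinary case. In the multiplicative case let it be the map $J(\bar K)=\bar K^*/q^\ZZ\to\QQ/\ZZ$ given by the valuation. For $x\in\Gamma(\bar K)$, the formula $\chi(g)=\mathrm{sp}(gx-x)$ defines a character of the Galois group of $K$. It is independent of $x$ and additive in $\alpha$. It cuts out a cyclic $p$-extension $L/K$, with ramification index $e$ and different exponent $\mathfrak d$. We claim that
\begin{equation}\label{diff}
w=(\mathfrak d+1)/e-1 .
\end{equation}

In the multiplicative case $\alpha_L=0$ by Hilbert's Theorem 90. The closed fibre of the minimal regular model $\sY$ of $\Gamma_L$ is a polygon, which $g\in\Gal(L/K)$ rotates by $\chi(g)$. So the action is free. The quotient is a regular normal crossing model of $\Gamma$, on which every component has multiplicity $e$ and $\omega$ has order $\mathfrak d$. This proves (\ref{diff}). In Tate coordinates over $L$ we have $\pi(z)=bz^l$. So the distinguished divisors are induced by Gauss norms, that is, by toric valuations of the polygon. All of these attain $\Lambda_E$, which proves (iv).

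In the ordinary case take $l$ to be a power of $p$. The connected--\'etale sequence of $\sJ[l]$ shows that $\alpha_L$ comes from $H^1(L,\mu_l)=L^*/L^{*l}$. Units map to zero because $H^1(\hol_L,\sJ)=0$. So for some subgroup $\mu_\nu\subset\sJ$ and a uniformizer $t_L$, the normalization of $\sJ$ in $\Gamma_L$ is
$$\sY=\big(\sJ\times\Spec\hol_L[t_L^{1/\nu}]\big)/\mu_\nu .$$
This is the cyclic cover of $\sJ_{\hol_L}/\mu_\nu$ obtained by taking a $\nu$-th root of $t_L$ in a line bundle which has exact order $\nu$ on the closed fibre. Hence the fibre has multiplicity $\nu$, the normal bundle of the reduced fibre has order $\nu$, and $H^1(\hol_\sY)$ is torsion free. Lemma \ref{torsion} and adjunction show that $\omega$ has order $\nu-1$ in $\omega_{\sY/\hol_L}$.

The set $\sY(\bar\kappa)$ is a torsor under $\sJ(\bar\kappa)$, and $g$ acts on it as translation by $\chi(g)$. So $\sY\to\sX$ is \'etale. This gives $m=\nu e$ and $\delta=\nu-1+\nu\mathfrak d$, which proves (\ref{diff}).

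Now let $J_0$ be an ordinary elliptic curve over $k$, and embed $\Gal(L/K)$ in $J_0(k)$. The model $(J_0\times\Spec\hol_L)/\Gal(L/K)$ has the same $w$, it has $mf=[L:K]$, and its reduced fibre has trivial normal bundle. Lemma \ref{order} therefore gives (i) and (ii), and shows that $w=0$ if and only if $\chi=0$.

If $W_E(p^n\alpha)=0$, then $[L:K]$ divides $p^n$, so $p^nw\in\ZZ$. If $[L:K]=p$, then $\hol_L=R[y]$ for some $y$, and $\mathfrak d=(p-1)\ord_L(gy-y)$ for $g\neq1$. With (\ref{diff}) this gives (iii). \qed

\subsection*{Proof of Theorem \ref{cbf}}
Suppose that $\omega$ can be chosen with $\ord_E\disc(\omega)=12M_E$. Then the relations $c_4^3=j\disc$ and $c_6^2=(j-1728)\disc$ show that $J$ is semistable at $E$. Such a choice is possible after extracting a twelfth root of a uniformizer. So $W_E\geq0$, and (i) follows from $\Delta_E\ge\Lambda_E-1$.

Fix $C>0$. By Theorem \ref{local}, the values $12W_E\le C$ have bounded denominators if $p<2C+3$, and lie in $(1-\frac1p)\ZZ$ otherwise. Hence the $\Lambda_E$ lie in a DCC set. Suppose that $\Delta_i$ is a strictly decreasing sequence of coefficients. The integers $e_i$ of Lemma \ref{attain} must tend to infinity, and we may assume that $\Lambda_i$ is non-decreasing. Then $\Delta_i<\Lambda_i\le\lim\Lambda_i=\lim\Delta_i$, which is absurd. This proves (ii).

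Suppose $\Delta_E=0$, attained by $T$. Then $1+M_E+W_E\le1/e_T$, so $e_T=1$ and $M_E=0$. Now $a_T=0$ gives $12\mid\ord_E\disc(\omega)$, so $J$ has good reduction. On the model $\sX$ we have $\delta=0$. Hence $f=1$, and $w\ge0$ gives $m=1$. Thus $\alpha_K=0$. The converse is clear. \qed

\section{Wild fibres over a point of the base}

Let $s$ be a closed point of a model $S$, with local coordinates $x,y$. In this section we assume that, near $s$:
\begin{itemize}
\item[(a)] $\Delta$ is supported on the curves $E_x=\{x=0\}$ and $E_y=\{y=0\}$;
\item[(b)] $J$ has a Weierstrass model $\sW\to S$ whose fibres are smooth or nodal.
\end{itemize}
By Theorem \ref{cbf}(iii), these conditions persist when $\alpha$ is replaced by a multiple, or when roots of $x,y$ of order prime to $p$ are adjoined. Moreover $a_T=0$ for the distinguished divisors over all other curves through $s$. We take $\omega$ to be the invariant differential of $\sW$, so that $\dv\disc(\omega)=12M$ on every model over a neighbourhood of $s$.

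Let $\sV$ consist of $E_x$, $E_y$ and all curves with centre $s$. For $E\in\sV$ put
$$A_E=1+\ord_E\Big(\frac{dx\wedge dy}{xy}\Big)\ge0 .$$
For $v=c\ord_E$ with $c\in\QQ_{>0}$, put $A(v)=cA_E$ and $W(v)=cW_E$. We write $W_x,W_y$ for the values of $W$ at $E_x,E_y$, and $v_{a,b}$ for the monomial valuation with $v(x)=a$ and $v(y)=b$.

\begin{lemma}\label{sub}
$W(v)\le W_x\,v(x)+W_y\,v(y)$.
\end{lemma}
\begin{proof}
Let $O$ be the local ring of $\sW$ at the generic point of the fibre over $s$. It is regular of dimension $2$, so its normalization $B$ in the function field of $\Gamma$ is free over $O$. Let $\lambda$ be the rational section of $\Hom_O(B,O)$ given by the quotient of the differentials $\omega$ on $\Gamma$ and on $J$.

By Theorem \ref{local}(iv), the order of $\lambda$ at a distinguished divisor $T$ over $E$ is
$$a_T-e_TM_E=e_T(W_E+1)-1 .$$
Its order is zero at the height one primes of $B$ not containing $xy$. Since $B$ is normal, every element $g\lambda\in\Hom_O(B,O)$ thus satisfies
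\begin{equation}\label{bound}
\ord_Tg\ge-(W_x+1)\ord_Tx-(W_y+1)\ord_Ty
\end{equation}
for all divisors $T$ with centre on $\Spec B$.

Let $E$ have centre $s$. Let $O'\supset O$ be the valuation ring of the identity component over $E$, and let $B'$ be its normalization in the function field of $\Gamma$. Then $\Hom_{O'}(B',O')\subset\Hom_O(B,O)\otimes O'$. So (\ref{bound}) holds for a generator of the former module and for $T$ distinguished over $E$. This gives
$$W_E\le W_E+1-1/e_T\le(W_x+1)\ord_Ex+(W_y+1)\ord_Ey .$$
Apply this after adjoining $x^{1/r}$ and $y^{1/r}$, with $p\nmid r$. By Lemma \ref{tame} we get $W(v)\le(W_x+\frac1r)v(x)+(W_y+\frac1r)v(y)$. Now let $r\to\infty$.
\end{proof}

We recall the tree structure on $\sV\setminus\{E_y\}$ (see \cite{FJ}). The facts below follow by induction on blow-ups in any characteristic. Normalize valuations by $v(x)=1$, and put $b_E=\ord_Ex$.
\begin{itemize}
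\item The dual graph of any total transform of $E_x$ is a tree with root $E_x$. Two curves $E,E'$ which meet are placed at distance $1/(b_Eb_{E'})$. Blowing up a node subdivides an edge isometrically.
\item Blowing up a smooth point of the reduced total transform, lying on $E$, creates a curve $E'$ with $b_{E'}=b_E=:m$. We call $[E,E']$ a {\bf basic edge of multiplicity $m$}. Its rational points are the monomial valuations at $E\cap E'$, and $m$ divides $b$ at each of them.
\item The path from the root to $v$ is a succession of initial parts of basic edges. If $v(y)\le1$, the first edge is $\{v_{1,t}:0\le t\le1\}$, and $A=0$ on it. On each later edge $v(y)$ is constant and $A$ has slope $m$.
\item For $g\in\hol_{S,s}$, the function $v(g)$ is non-decreasing away from the root and concave on each basic edge. If $g$ defines the image of a germ transversal to $E$ at a general point, then $v(g)$ is linear and non-constant between the root and $E$.
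\end{itemize}

Convexity is known for Swan conductors and for the different of a finite cover (see for instance \cite{CTT}). Here we derive it from the connectedness lemma.

\begin{lemma}\label{convex}
The function $A(v)+W(v)-W_y\,v(y)$ is convex along every path from the root.
\end{lemma}
\begin{proof}
Let $E_1,E_2,E_3$ lie on a path in this order, and choose $g$ for $E_3$ as in the last item above. There are $b,c\in\QQ$ such that
$$\Psi(v)=A(v)+W(v)-W_y\,v(y)+b\,v(x)+c\,v(g)$$
vanishes at $E_1$ and $E_3$. It also vanishes at $E_y$. We must show that $\Psi(\ord_{E_2})\le0$.

Consider $\sigma=x^{b-1}y^{-W_y-1}g^c\,dx\wedge dy\wedge\omega$, a power of which is a rational pluricanonical form. For $T$ over $E\in\sV$ we have
\begin{equation}\label{psi}
1+\ord_T\sigma\ge e_T\Psi(\ord_E),
\end{equation}
with equality if $T$ is distinguished.

Let $S''$ be the normal modification of $S$ at $s$ whose exceptional curves are exactly $E_3$ and, if it is exceptional, $E_1$. It exists by Zariski's theory of complete ideals. The centre of $E_2$ is a point $z\in E_1\cap E_3$, which does not lie on the strict transform of $g=0$. Take the local ring of $\sW\times_SS''$ at the generic point of the fibre over $z$, normalize it in the function field of $\Gamma$, and localize at a maximal ideal. We obtain a normal excellent local surface $Y$. By going down, it contains curves over $E_1$ and over $E_3$. By (\ref{psi}), $-\dv\sigma$ is the reduced divisor on $Y$ formed by these curves and by any curves over $E_y$.

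Take a log resolution of $Y$ which maps to a model $S'\to S''$ containing $E_2$. By the Koll\'ar--Shokurov connectedness lemma, the union of the curves $T$ with $\ord_T\sigma\le-1$ meets the closed fibre in a connected set. (The usual proof needs only relative Kawamata--Viehweg vanishing for the resolution, which holds for excellent surfaces \cite[Theorem 10.4]{Ko}.) The image of this set lies in the tree of curves of $S'$ over $z$ and joins $E_1$ to $E_3$. So one of these curves $T$ dominates $E_2$, and (\ref{psi}) gives $\Psi(\ord_{E_2})\le0$.
\end{proof}

The use of convexity and integrality to obtain finiteness on this tree is borrowed from Kedlaya \cite{Ke}.

\begin{prop}\label{key}
Given $C>0$ and an integer $N_0\ge1$, there is a constant $C'$, independent of $p$, with the following property. Assume that:
\begin{enumerate}
\item $W_x,W_y\le C$;
\item $W_E\in\gamma\ZZ$ for all $E\in\sV$, where $\gamma=1/N_0$ or $\gamma=1-1/p$;
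\item $W(v_{1,t})\ge W_x-Ct$ and $W(v_{t,1})\ge W_y-Ct$ for $t=1,\frac12,\frac13,\dots$
\end{enumerate}
Let $G$ be a $\QQ$-divisor which is effective outside $xy=0$. If the inequality
$$A_E+W_E+\ord_EG\ge0$$
holds for all $E\in\sV$ with $A_E+\ord_E(xy)\le C'$, then it holds for all $E\in\sV$.
\end{prop}
\begin{proof}
Put $\gamma_0=\min(1/N_0,3/5)$. Then $\gamma\ge\gamma_0$, and every negative element of $1+\gamma\ZZ$ is at most $-\gamma_0$. By symmetry it suffices to treat valuations with $v(y)\le v(x)=1$. Consider the basic edges met by the path from the root to $v$. By Lemma \ref{convex}, $W$ is convex on each of them.

\smallskip
{\em Step 1: bounds for the slopes.} The function $W(v_{1,t})$ is convex for all $t\ge0$ and is at most $C(1+t)$. With (3), this shows that the slopes of $W$ on the first edge lie in $[-C,C]$.

On a later edge of multiplicity $m$, the slopes of $A+W$ are at least $-2C$ by Lemma \ref{convex}. Such an edge can be prolonged to an infinite ray made of basic edges of multiplicity $m$. On this ray $W$ is convex, and it is at most $2C$ by Lemma \ref{sub}. So the slopes of $W$ lie in $[-2C-m,0]$.

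\smallskip
{\em Step 2: linearity.} Suppose that the slopes of $W$ on one of these edges, of multiplicity $m$, are at most $C_1$ in absolute value. Let $E,E'$ be curves of the edge which meet on some model. The chord between them has slope $b_EW_{E'}-b_{E'}W_E\in m\gamma\ZZ$. Blow up $E\cap E'$, obtaining $E''$. The slopes of the two new chords differ by
$$(b_E+b_{E'})(W_E+W_{E'}-W_{E''})\in b_{E''}\gamma\ZZ .$$
If $b_{E''}>2C_1/\gamma_0$ they are equal, and then $W$ is linear on $[E,E']$ by convexity. Call {\em marked} the two ends of the edge and its points with $b\le2C_1/\gamma_0$. We have shown that $W$ is linear between consecutive marked points, with slopes in $m\gamma\ZZ$.

\smallskip
{\em Step 3.} Let $I$ be the last of the later edges on which $A+W$ has negative initial slope. If there is none, let $I$ be the first edge.

In the former case the initial slope lies in $m(1+\gamma\ZZ)\cap[-2C,0)$, so $m\le2C/\gamma_0$. By convexity, $A+W$ is non-increasing from the point where the path leaves the first edge to the start of $I$. Hence $A\le2C$ at the start of $I$, and $A\le2C+1$ on $I$.

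So in both cases the marked points of $I$ satisfy $A_E+\ord_E(xy)\le C'$, for a constant $C'$ depending only on $C$ and $N_0$. The function $A(v)+W(v)+v(G)$ is non-negative at these points and concave between them, so it is non-negative on $I$. It is non-decreasing along the rest of the path.
\end{proof}

\section{Auxiliary results on the base surface}

For nef classes $B,B',P$ on a surface with $P^2>0$, the Hodge index theorem gives
\begin{equation}\label{hodge}
(B\cdot B')\,P^2\le2(B\cdot P)(B'\cdot P).
\end{equation}
For a reduced divisor $\Sigma$ on a model, put $D^\Sigma=D+\sum_{E\subset\Sigma}(\Lambda_E-\Delta_E)E$. Then $D\le D^\Sigma\le D+\Sigma$. If $\Sigma\supset\Supp\Delta$, then $D^\Sigma\sim_\QQ K_S+\Sigma+M+W$.

We need two facts about projective $\QQ$-factorial dlt threefold pairs $(Y,\Theta)$ in characteristic $p>3$ \cite[Theorems 1.2 and 1.4]{HW}. First, if $K_Y+\Theta$ is pseudo-effective, a minimal model program over the base of any projective contraction ends with a relative log minimal model. Second, the cone of curves is generated by its $(K_Y+\Theta)$-non-negative part and by curves $C$ with $-6\le(K_Y+\Theta)\cdot C<0$.

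\begin{lemma}\label{mmp}
Let $S$ be a model and $\Sigma$ a reduced divisor on it. Let $g:S\to V$ be a morphism onto a normal projective curve or surface, with $g_*\hol_S=\hol_V$. Let $H$ be the pull-back of an ample Cartier divisor. Then $D^\Sigma+6H=Q+Z$, where $Q$ is nef and $Z$ is effective and contracted to points by $g$.
\end{lemma}
\begin{proof}
Blow up $X$ so that it maps to $S$ and the inverse image of $\Sigma$ has simple normal crossings. Let $\Theta$ be the sum of the prime divisors of $X$ over components of $\Sigma$. Let $(X',\Theta')$ be a log minimal model of $(X,\Theta)$ over $V$. By the cone theorem, $K_{X'}+\Theta'+6H$ is nef. Let $Q_Y$ be its pull-back to a common resolution $Y$, and let $h:Y\to S$ be the induced map. Then
$$Q_Y=h^*(D^\Sigma+6H)+R_Y-N_Y ,$$
where $N_Y\ge0$ is exceptional over $X'$, and $R_Y$ is the pull-back of $\dv(\beta\wedge\omega)+\Theta$ minus $h^*D^\Sigma$.

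The divisor $R_Y$ is vertical. Over the generic point of each curve $E\subset S$ it is effective and misses some component of the fibre, by Lemma \ref{attain}. Since $Q_Y$ is nef, $N_Y$ is vertical too. Zariski's lemma gives $R_Y-N_Y=-c_Eh^*E$ over the generic point of $E$, with $c_E\ge0$. Put $Z=\sum c_EE$. Restricting $Q_Y$ to a general very ample divisor and pushing forward to $S$, we see that $D^\Sigma+6H-Z$ is nef.

If $c_E>0$, then all divisors of $Y$ over $E$ are exceptional over $X'$. Suppose that $g$ does not contract $E$. If $V$ is a surface, this is impossible because $X'$ has a divisor dominating $g(E)$. If $V$ is a curve, it is impossible because the curves exceptional over $X'$ on the generic fibre of $Y\to V$ form a negative definite configuration, which cannot contain a whole fibre of $h$.
\end{proof}

From now on $S$ is high and $D=P+N$ as in Lemma \ref{high}. Let $\e>0$ be the Seshadri constant of $P$ at a very general point. This is the supremum of the numbers $c$ such that, for all $z$ outside some countable union of curves, $P\cdot C\ge c\operatorname{mult}_zC$ for all curves $C$. It does not change on higher models.

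For $t>0$ we can run the minimal model program for $K_S+tP$, which only contracts $(-1)$-curves. If $K_S+tP$ is not pseudo-effective, it ends in one of two ways. Either we get a ruling whose fibres $F$ satisfy $tP\cdot F<2$, or we get $\PP^2$, with $tP\cdot(\text{line})<3$ and $t^2P^2<9$. In particular $K_S+tP$ is pseudo-effective for $t\ge3/\e$. Since $\Delta\equiv D-K_S$, it follows that
\begin{equation}\label{delta}
(1+t)D-\Delta\ \text{ is pseudo-effective for }t\ge3/\e .
\end{equation}

The first half of the next proof is the argument of Musta\c t\u a and Schwede \cite{MS}.

\begin{prop}\label{bir}
There is an absolute constant $c$ such that $|\lfloor nD\rfloor|$ defines a birational map for all $n\ge c(1+1/\e)$.
\end{prop}
\begin{proof}
Put $t=7/\e$. We first show that $|K_S+L|$ is birational whenever $L$ is an integral divisor with $L-tP$ big.

Write $L=tP+B+Z$, where $B$ is ample and $Z\ge0$ has coefficients in $\ZZ[1/p]$. Blow up two very general points $z_1,z_2$, with exceptional curves $F_1,F_2$. Since $t\e/2>3$, the divisor $L-Z-3F_1-3F_2$ is ample. Let $q$ be a large power of $p$. By Serre vanishing, $H^0(K_S+qL)$ surjects onto $\bigoplus_i\hol/\mathfrak m_{z_i}^{3q}$.

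The trace of the $q$-th power Frobenius maps $\hol(K_S+qL)$ onto $\hol(K_S+L)$, and it sends $\mathfrak m^{3q}\subset(\mathfrak m^2)^{[q]}$ into $\mathfrak m^2$. So $H^0(K_S+L)$ surjects onto $\bigoplus_i\hol/\mathfrak m_{z_i}^2$, and the system is birational.

By Theorem \ref{cbf}, the nonzero coefficients of $\Delta$ are at least some absolute constant $c_0>0$, and $\lfloor nD\rfloor\ge nD-\Delta/c_0$. Put $L=\lfloor nD\rfloor-K_S$. By (\ref{delta}), the divisor $L-\big(n-1-(1+t)/c_0\big)D$ is pseudo-effective. So $L-tP$ is big for $n>(1+t)(1+1/c_0)$.
\end{proof}

\section{Proof of the main theorem}

Statement (2) follows from (1). Indeed, for $n\geq n_0$ there are three algebraically independent $n$-canonical forms. For the second bound put $a=\lfloor n/n_0\rfloor-1$, and multiply the monomials of degree $a$ in three independent $n_0$-canonical forms by a nonzero form of degree $n-an_0\ge n_0$.

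By Lemma \ref{high} and Proposition \ref{bir}, statement (1) follows once $\e$ is bounded below by an absolute constant. Suppose that there is a sequence of threefolds, over possibly varying fields, with $\e\to0$. We omit the index, and the symbols $O$ and $o$ refer to this sequence. After passing to a subsequence there are two possibilities:

\smallskip
Case (1): $P^2/\e^2\to\infty$;

Case (2): $P^2/\e^2$ is bounded.
\smallskip

In both cases we use that $K_S\cdot P\le D\cdot P=P^2$.

\medskip
{\bf Case (1).} Put $t=\big(\e\min(1,\sqrt{P^2})\big)^{-1/2}$. Then $t\to\infty$, $t^2P^2\to\infty$ and $t\e\to0$. We claim that $S$ has a fibration over a curve whose general fibre $F$ satisfies $tP\cdot F\le2$. This is clear if $K_S+tP$ is not pseudo-effective.

Otherwise the minimal model program for $K_S+2tP$ gives $\rho:S\to S_1$ such that $Q=\rho^*(K_{S_1}+2t\rho_*P)$ is nef. We have $Q^2\ge t^2P^2$ and $Q\cdot P\le3tP^2$.

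By the definition of $\e$, there are uncountably many irreducible curves $C$ with $C^2\ge0$ and $P\cdot C<2\e\mu$, where $\mu$ is the multiplicity of $C$ at some point outside the exceptional locus of $\rho$. By (\ref{hodge}), $Q\cdot C\le6tP\cdot C=o(\mu)$. So $C_1=\rho(C)$ satisfies
$$K_{S_1}\cdot C_1\le Q\cdot C=o(\mu),\qquad C_1^2\le(Q\cdot C)^2/Q^2=o(\mu^2).$$
The genus formula gives $\mu(\mu-1)-2\le C_1^2+K_{S_1}\cdot C_1$, so eventually $\mu\le2$. Then $0\le C^2\le C_1^2<1$.

Infinitely many of these curves are numerically equivalent, hence pairwise disjoint. They therefore lie in the fibres of a fibration over a curve \cite{BPS}. The general fibre is integral, so almost all of them are fibres. This proves the claim.

By Lemma \ref{mmp}, $D+6F=Q'+Z$ with $Q'$ nef, $Z\geq0$ and $Z\cdot F=0$. By (\ref{hodge}),
$$0<D\cdot F=Q'\cdot F\le2P\cdot F+12\frac{(P\cdot F)^2}{P^2}\le\frac4t+\frac{48}{t^2P^2}\longrightarrow0 .$$
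But $D\cdot F=K_S\cdot F+\Delta\cdot F$, where $K_S\cdot F\ge-2$ is an integer. So $D\cdot F$ lies in a fixed DCC set by Theorem \ref{cbf}, a contradiction. \qed

\medskip
{\bf Case (2).} Put $t=7/\e$, so that $t^2P^2=O(1)$. Call a pseudo-effective divisor $B$ {\em moderate} if $B\cdot P=O(tP^2)$. Then $B\cdot P\to0$. By (\ref{hodge}), two nef moderate divisors have bounded intersection number.

\smallskip
{\em Step 1: a bounded model of the base.} By (\ref{delta}) and Theorem \ref{cbf}, the divisors $\Delta$, $\Supp\Delta$ and $M$ are moderate on every high model. So is $\Supp N$, being orthogonal to $P$.

Let $H$ be a free moderate divisor defining a birational morphism, and let $\Sigma\supset\Supp\Delta$ be reduced and moderate. The nef divisor $Q$ of Lemma \ref{mmp} is then moderate, so $(D^\Sigma+6H)\cdot H=Q\cdot H=O(1)$. We have $K_S\cdot H\ge-2-H^2$ by adjunction, and $N\cdot H\le D^\Sigma\cdot H$. Hence
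\begin{equation}\label{degree}
H^2=O(1),\qquad(\Sigma+M+W+N)\cdot H=O(1).
\end{equation}

By Proposition \ref{bir}, $|\lfloor nD\rfloor|$ is birational for some $n=O(t)$. Blow up $S$ so that its mobile part $H_1$ is free and $j$ is a morphism. Apply (\ref{degree}) to $H=H_1+12M$ and $\Sigma=\Supp(\Delta+N)$. The image of $S$ under $|H|$, together with the image of $\Sigma$, then lies in a family of finite type over $\ZZ$.

Resolve this family, using resolution for surfaces and Noetherian induction. We obtain a model $S_0$, a simple normal crossing divisor $\Sigma_0=E_1+\dots+E_r$ and a very ample divisor $H_0$ such that:
\begin{itemize}
\item $j$ is a morphism on $S_0$;
\item $\Sigma_0$ contains the exceptional curves and the transform of the image of $\Sigma$;
\item $r$ and all intersection numbers among $K_{S_0},H_0,E_1,\dots,E_r$ are bounded;
\item $CH-H_0-\Sigma_0$ is pseudo-effective for a fixed $C$.
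\end{itemize}
Replace $S$ by a higher model with a morphism $\rho:S\to S_0$, and denote push-forwards by the index $0$. Then $\Delta_0,M_0,W_0,N_0$ are supported on $\Sigma_0$. The pull-backs of $H_0$ and $\Sigma_0$ are moderate. So (\ref{degree}), applied to $H_0$, shows that the coefficients of these four divisors are bounded. Moreover $P_0\cdot H_0\to0$ and $P_0\cdot E_i\to0$, and hence $P_0^2\to0$.

Passing to a subsequence, we assume that $r$ is constant, that $p$ is constant or tends to infinity, and that the coefficient vector of
$$G_0:=N_0-\Delta_0$$
converges to some $G_\infty\in\mathbb R^r$. Note that $K_{S_0}\equiv G_0+P_0$.

\smallskip
{\em Step 2: Proposition \ref{key} applies uniformly.} Let $s\in S_0$ be any closed point. Choose coordinates with $\Sigma_0\subset\{xy=0\}$ near $s$, and adjoin $x^{1/12}$ and $y^{1/12}$. Near the point above $s$, the divisor $\dv\disc(\omega)-12M$ is divisible by $12$, so we can rescale $\omega$ to make it zero. Since $j$ is a morphism, $c_4$ and $c_6$ then define a Weierstrass model with smooth or nodal fibres. So (a) and (b) of Section 3 hold on this cover.

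We check the three hypotheses of Proposition \ref{key} on the cover, with constants independent of $s$ and of the member of the sequence. Hypothesis (1) holds by Step 1.

For (2), choose the least $a$ with $p^a\ge2C+3$ and put $h=2a-1$. By Theorem \ref{local}(ii), the wild part of $p^h\alpha$ vanishes on both coordinate axes. By Lemma \ref{sub} it vanishes on all of $\sV$. Theorem \ref{local}(iii) now gives (2). If $p$ is constant we take $\gamma=1/N_0$ with $N_0=p^{2h}$. If $p\to\infty$, then eventually $h=1$, and we take $\gamma=1-1/p$ and $N_0=1$. In both cases
$$\gamma\le1/N_0,\qquad\gamma\to1/N_0 .$$

By Lemma \ref{tame}, (3) can be checked on $S_0$. By symmetry we treat the first inequality. It is trivial if $E_x\not\subset\Sigma_0$, since then $W_x=0$. Otherwise blow up $n$ times along $E_x$, starting at $s$, so that the last exceptional curve has valuation $v_{n,1}$. Let $\Sigma'$ be the reduced total transform of $\Sigma_0$, and let $E_x'$ be the strict transform of $E_x$. Lemma \ref{mmp} gives
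\begin{align*}
0&\le(D^{\Sigma'}+6H_0)\cdot E_x'\\
&\le(K_{S_0}+\Sigma_0+M_0+W_0+6H_0)\cdot E_x+1-\big(nW_x+W_y-W(v_{n,1})\big).
\end{align*}
Hence $W(v_{n,1})\ge nW_x-O(1)$ uniformly in $n$, which is (3).

\smallskip
{\em Step 3: approximation.} For a curve $E$ over $S_0$, let $k_E$ be its discrepancy. For a $\QQ$-divisor $G$ on $S_0$ put
$$\psi_G(E)=k_E+\ord_EG+\Lambda_E .$$
For $E\in\sV$ this equals $A_E+W_E+\ord_E(G+M_0+\dv xy)$. We use the latter expression on the covers of Step 2 as well. By Lemma \ref{tame}, it is multiplied there by the ramification index.

Let $\Theta\sim_\QQ P$ be any effective $\QQ$-divisor on $S$. On $S$ and on every higher model, $\Theta+N-\Delta-K_{S/S_0}$ is numerically the pull-back of $K_{S_0}$. It is therefore the pull-back of its push-forward $G_0+\Theta_0$. So for every curve $E$,
\begin{equation}\label{pos}
\psi_{G_0+\Theta_0}(E)=\ord_E\Theta+N_E+(\Lambda_E-\Delta_E)>0 .
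\end{equation}

\smallskip
{\bf Claim.} {\em There is an integer $q$ such that, far enough in the sequence, some divisor $G=\sum g_iE_i$ with $qg_i\in\ZZ$ satisfies $G\equiv K_{S_0}$ and
\begin{equation}\label{claim}
\psi_G(E)\le(1+\eta)\,\psi_{G_0+\Theta_0}(E),\qquad\eta:=\frac1{24q},
\end{equation}
for all $\Theta$ and all curves $E$.}
\smallskip

Call {\em test curves} the curves on the covers of Step 2 which satisfy the bound $C'$ of Proposition \ref{key}. For a test curve $E$ and any $G=\sum g_iE_i$ we have
$$\psi_G(E)=u+\gamma u'+\textstyle\sum n_ig_i,$$
where $u,u',n_i$ are bounded non-negative integers. Attach to $E$ the affine form $\ell(G)=u+u'/N_0+\sum n_ig_i$, so that $\psi_G(E)\le\ell(G)$. Only finitely many forms occur in the whole sequence. Let $c_1>0$ be a lower bound for the positive numbers among the $\ell(G_\infty)$.

Given $\theta>0$, Dirichlet's theorem provides a multiple $q$ of $N_0$ and a vector $G\in\frac1q\ZZ^r$ with $\|G-G_\infty\|\le\theta/q$. We fix $\theta$ so small that $|\ell(G)-\ell(G_\infty)|<\min(1,c_1/48)/q$ for all our forms. Consider the integral divisor
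$$q(K_{S_0}-G)\equiv qP_0+q(G_0-G).$$
Its degree with respect to $H_0$ and its self-intersection are both $O(\theta)+o(1)$. If $\theta$ is small enough, both integers eventually vanish. Then $G\equiv K_{S_0}$ by the Hodge index theorem.

We first check (\ref{claim}) for a test curve $E$, with form $\ell$.
\begin{itemize}
\item If $\ell(G_\infty)\le0$, then $\ell(G)<1/q$ and $\ell(G)\in\frac1q\ZZ$. So $\psi_G(E)\le\ell(G)\le0$, and (\ref{claim}) follows from (\ref{pos}).
\item If $\ell(G_\infty)\ge c_1$, then $\psi_G(E)\le(1+\eta/2)\ell(G_\infty)$. On the other hand, $\psi_{G_0+\Theta_0}(E)\ge\psi_{G_0}(E)=\ell(G_\infty)+o(1)$. So (\ref{claim}) eventually holds, uniformly in $E$ and $\Theta$.
\end{itemize}
Now (\ref{claim}) says that $\psi_{G'}(E)\ge0$, where $G'=\big((1+\eta)(G_0+\Theta_0)-G\big)/\eta$. This divisor is effective outside $\Sigma_0$. So Proposition \ref{key} gives (\ref{claim}) for the components of $\Sigma_0$ and for all curves exceptional over $S_0$. For the remaining curves it is obvious. The Claim is proved.

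\smallskip
{\em Step 4: the contradiction.} On $S$ put $D'=K_{S/S_0}+\rho^*G+\Delta$, so that $D'\equiv D$. Let $E\subset S$ be a curve with $P\cdot E>0$. Then $N_E=0$. Also $E$ is not in the augmented base locus of the nef and big divisor $P$, so we can choose $\Theta$ not containing $E$.

Let $e$ be the integer of Lemma \ref{attain} for $E$. By (\ref{pos}) and (\ref{claim}), the coefficient of $E$ in $D'$ is
$$\psi_G(E)-(\Lambda_E-\Delta_E)\le\eta(\Lambda_E-\Delta_E)\le\frac1{24qe}.$$
This coefficient equals $k_E+\ord_EG+\Delta_E$, which lies in $\frac1{12qe}\ZZ$. So it is at most $0$. As this holds for every curve with $P\cdot E>0$, we get
$$P^2=P\cdot D=P\cdot D'\le0 .$$
This contradicts the bigness of $P$, and the Main Theorem is proved. \qed

\begin{remark}
The hypothesis $p\ge5$ enters essentially in three places: regular curves of genus one are smooth, elliptic curves become semistable over a tame extension, and the results of \cite{HW} are available for Lemma \ref{mmp}. The independence of $n_0$ from $p$ rests on the second half of Theorem \ref{local}(iii). For large $p$ the wild part is $1-1/p$ times an integer-valued function, and this factor approaches its limit from below.
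\end{remark}

\begin{thebibliography}{CWZ}
\bibitem[BT]{BT} A. Bertapelle, J. Tong, {\em On torsors under elliptic curves and Serre's pro-algebraic structures}, Math. Z. 277 (2014).
\bibitem[BZ]{BZ} C. Birkar, D.-Q. Zhang, {\em Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES 123 (2016).
\bibitem[BPS]{BPS} F. Bogomolov, A. Pirutka, A. Silberstein, {\em Families of disjoint divisors on varieties}, Eur. J. Math. 2 (2016).
\bibitem[BM]{BM} E. Bombieri, D. Mumford, {\em Enriques' classification of surfaces in char.~$p$, II}, in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977.
\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, {\em N\'eron Models}, Springer, 1990.
\bibitem[CL]{CL} F. Catanese, B. Li, {\em Enriques' classification in characteristic $p>0$: the $P_{12}$-theorem}, Nagoya Math. J. 235 (2019).
\bibitem[CWZ]{CWZ} J. Chen, C. Wang, L. Zhang, {\em On canonical bundle formula for fibrations of curves with arithmetic genus one}, arXiv:2308.08927.
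\bibitem[CTT]{CTT} A. Cohen, M. Temkin, D. Trushin, {\em Morphisms of Berkovich curves and the different function}, Adv. Math. 303 (2016).
\bibitem[CP]{CP} V. Cossart, O. Piltant, {\em Resolution of singularities of threefolds in positive characteristic I, II}, J. Algebra 320 (2008) and 321 (2009).
\bibitem[FJ]{FJ} C. Favre, M. Jonsson, {\em The Valuative Tree}, Lecture Notes in Math. 1853, Springer, 2004.
\bibitem[FM]{FM} O. Fujino, S. Mori, {\em A canonical bundle formula}, J. Differential Geom. 56 (2000).
\bibitem[HM]{HM} C. Hacon, J. McKernan, {\em Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. 166 (2006).
\bibitem[HW]{HW} C. Hacon, J. Witaszek, {\em The Minimal Model Program for threefolds in characteristic five}, Duke Math. J. 171 (2022); arXiv:1911.12895.
\bibitem[HLS]{HLS} Z. Hu, K. Liu, Y. Shen, {\em Uniform indices and effective Iitaka fibrations}, arXiv:2612.25064.
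\bibitem[KU]{KU} T. Katsura, K. Ueno, {\em On elliptic surfaces in characteristic $p$}, Math. Ann. 272 (1985).
\bibitem[Ke]{Ke} K. Kedlaya, {\em Good formal structures for flat meromorphic connections, I: surfaces}, Duke Math. J. 154 (2010).
\bibitem[Ko]{Ko} J. Koll\'ar, {\em Singularities of the Minimal Model Program}, Cambridge University Press, 2013.
\bibitem[LLR]{LLR} Q. Liu, D. Lorenzini, M. Raynaud, {\em N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. 157 (2004).
\bibitem[MS]{MS} M. Musta\c t\u a, K. Schwede, {\em A Frobenius variant of Seshadri constants}, Math. Ann. 358 (2014).
\bibitem[OAI]{OAI} OpenAI, {\em Uniform Pluricanonical Iitaka Fibrations}, preprint, October 2026, github.com/openai/math.
\bibitem[PW]{PW} Z. Patakfalvi, J. Waldron, {\em Singularities of general fibers and the LMMP}, Amer. J. Math. 144 (2022); arXiv:1708.04268.
\bibitem[Ri]{Ri} A. Ringler, {\em On a conjecture of Hacon and McKernan in dimension three}, arXiv:0708.3662.
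\bibitem[VZ]{VZ} E. Viehweg, D.-Q. Zhang, {\em Effective Iitaka fibrations}, J. Algebraic Geom. 18 (2009).
\bibitem[Zh]{Zh} L. Zhang, {\em Frobenius stable pluricanonical systems on threefolds of general type in positive characteristic}, arXiv:2010.08897.
\end{thebibliography}

\end{document}
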